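\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\Tr}{\operatorname{Tr}}
\numberwithin{equation}{section}

\title{A direct construction of line spreads of $\cW(2n-1,q)$, $q$ even}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle
\begin{abstract}
Bartoli, Cossidente, Marino and Pavese proved that, for $q$ even and
$n\ge2$, the space $\PG(n-1,q^2)$ is a disjoint union of points of a
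nondegenerate Hermitian variety and Baer sublines tangent to it. They
deduced that $\cW(2n-1,q)$ has a line spread arising from a
Desarguesian spread by regulus replacement. We give a short proof of
both results, with no induction and with one formula for each parity
of $n$. For every odd $n$, our partition admits a cyclic group of
order $(q^n+1)/(q+1)$, which extends their result for $n=3$.
\end{abstract}

\section{Introduction}\label{sec:introduction}
A set of lines of $\PG(2n-1,q)$ is a line spread if every point lies
on exactly one of them. It is a line spread of the symplectic polar
space $\cW(2n-1,q)$ if all its lines are totally isotropic. We refer
to \cite{HT} for polar spaces and to \cite{LV} for field reduction.

For even $n$, such a spread comes from the points of $\cW(n-1,q^2)$ by
field reduction, so the difficulty lies in odd $n$. Hering
\cite{Hering} found two examples in $\cW(5,3)$, and De Winter and
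Metsch \cite{DM} used line spreads of $\cW(5,q)$ to obtain perfect
two-colourings of its dual polar graph.

Recently Bartoli, Cossidente, Marino and Pavese \cite{BCMP} settled
the existence problem for all even $q$ and all $n\ge2$. Call a Baer
subline \emph{tangent} to a nondegenerate Hermitian variety
$\cH(n-1,q^2)$ if they have exactly one common point, and set
\begin{equation}\label{eq:numbers}
 \varepsilon=(-1)^n,\qquad
 p_n=\frac{(q^{n-2}+\varepsilon)(q^n-\varepsilon)}{q^2-1},\qquad
 b_n=\frac{q^{n-2}(q^n-\varepsilon)}{q+1}.
\end{equation}
They partition $\PG(n-1,q^2)$ into $p_n$ points of $\cH(n-1,q^2)$ and
$b_n$ tangent Baer sublines, and they obtain the spread by reversing
the corresponding $b_n$ reguli of a Desarguesian spread
\cite[Theorem~3.5 and Corollary~3.6]{BCMP}. Their proof treats $n=2$
in the inversive plane and $n=3$ in a cyclic model, where the
partition admits a cyclic group of order $q^2-q+1$. It then passes
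from $n-2$ to $n$ by partitioning cones in a tangent hyperplane and
the secant lines through its point of contact.

Here we prove these statements in the opposite order. Any line spread
of $\cW(2n-1,q)$ that is invariant under the scalars of $\F_{q^2}$
yields the partition, and the numbers \eqref{eq:numbers} are then
forced. For even $n$, the classical spread already has this invariance
once half of the coordinates are conjugated. For odd $n$, we lift an
arbitrary line spread of $\PG(n-2,q)$ through the norm of
$\F_{q^{2n}}$ over $\F_{q^n}$. The inversive plane, the cones and the
induction are no longer needed, and the cyclic group is present for
every odd $n$.

Two ideas are borrowed. Passing from a scalar-invariant spread to a
partition into subgeometries is known in the theory of translation
planes as spread retraction; see Johnson and Mellinger \cite{JM}.
Lifting a pencil of conics with a common nucleus through the norm is
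the idea of the plane construction in \cite[Theorem~3.2]{BCMP}. What
we add to it is Lemma~\ref{lem:norm}, which lifts the whole pencil by
one formula, starting from any two independent elements of trace zero
and with no reference to the Hermitian form. It can therefore be used
in many planes at once.

Section~\ref{sec:reduction} reduces the problem to finding an
invariant spread. Section~\ref{sec:construction} constructs one and
ends with the main results, Theorem~\ref{thm:main} and
Corollary~\ref{cor:main}. No result of \cite{BCMP} is assumed.

\section{Invariant spreads and regulus replacement}\label{sec:reduction}
Throughout, $q$ is even, $n\ge2$, $F=\F_q$ and $K=\F_{q^2}$. Square
roots exist and are unique in all the fields considered. Let $V$ be an
$n$-dimensional $K$-space with a nondegenerate Hermitian form $h$, and
put $Q(x)=h(x,x)$. The zeros of $Q$ form the Hermitian variety
$\cH=\cH(n-1,q^2)$ of the projective space $\Pi=\PG(n-1,q^2)$ of $V$.
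We use two standard facts \cite[Chapter~2]{HT}: all nondegenerate
Hermitian varieties of $\Pi$ are projectively equivalent, and
\begin{equation}\label{eq:size}
 |\cH|=\frac{(q^{n-1}+\varepsilon)(q^n-\varepsilon)}{q^2-1},
 \qquad\text{so that}\qquad
 |\Pi\setminus\cH|=\frac{q^{n-1}(q^n-\varepsilon)}{q+1}.
\end{equation}
By the first fact, we may work in any convenient model of $(V,h)$.

Over $F$, the space $V$ defines $\PG(2n-1,q)$. A \emph{line} will
always be a two-dimensional $F$-subspace. The lines $Kx$, $x\ne0$,
form the Desarguesian spread $\mathcal S$. The map $Q$ is a quadratic
form over $F$, and its polar form
\[
 Q(x+y)+Q(x)+Q(y)=h(x,y)+h(x,y)^q
\]
is alternating and nondegenerate. We take it as the form of
$\cW(2n-1,q)$. The quadric $\cQ^\varepsilon$ defined by $Q$ has
$(q+1)|\cH|$ points, so it is hyperbolic for even $n$ and elliptic for
odd $n$.

A line $L$ is totally isotropic exactly when $Q$ is additive on $L$.
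In that case $\sqrt Q$ is an $F$-linear form on $L$. Hence
\begin{equation}\label{eq:one-or-all}
 \text{a totally isotropic line has exactly one or all of its points
 on $\cQ^\varepsilon$.}
\end{equation}

\begin{theorem}\label{thm:retraction}
Suppose that $\cW(2n-1,q)$ has a line spread $\cL$ invariant under
multiplication by $K^*$.
\begin{enumerate}
\item[\textup{(i)}] The space $\Pi$ has a partition into $p_n$ points
of $\cH$ and $b_n$ tangent Baer sublines, which is preserved by every
isometry of $h$ that preserves $\cL$.
\item[\textup{(ii)}] These sublines correspond to pairwise disjoint
reguli of $\mathcal S$. Replacing each by its opposite gives a line
spread of $\cW(2n-1,q)$ with $p_n$ lines contained in
$\cQ^\varepsilon$ and $(q+1)b_n$ lines tangent to it.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For $L\in\cL$, put $[L]=\{Kx:0\ne x\in L\}\subseteq\Pi$. These sets
cover $\Pi$. If $[L]$ meets $[L']$, then $\lambda L$ and $L'$ share a
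nonzero vector for some $\lambda\in K^*$. Both lines are in $\cL$, so
$L'=\lambda L$ and $[L']=[L]$. The distinct sets $[L]$ therefore
partition $\Pi$.

If $L\in\mathcal S$, then $[L]$ is a point, which lies on $\cH$ by
\eqref{eq:one-or-all}. Otherwise an $F$-basis of $L$ is independent
over $K$, and $[L]$ is a Baer subline whose points correspond
bijectively to those of $L$. By \eqref{eq:one-or-all}, it is tangent
to $\cH$ or contained in $\cH$. Split the sublines contained in $\cH$
into single points. Each remaining subline has $q$ points off $\cH$
and one on it. By \eqref{eq:size}, there are thus
$|\Pi\setminus\cH|/q=b_n$ sublines and $|\cH|-b_n=p_n$ single points.
The partition is determined by $\cL$ and $\cH$, which gives the stated
invariance.

(ii) Let $[L]$ be one of the $b_n$ sublines. Under the isomorphism
$KL\cong K\otimes_F L$, the vectors $\lambda x$ with $\lambda\in K$
and $x\in L$ are the pure tensors. They form a hyperbolic quadric of
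the solid $KL$, whose two reguli are
\[
 \{Kx:0\ne x\in L\}\subseteq\mathcal S
 \qquad\text{and}\qquad
 \{\lambda L:\lambda\in K^*\}\subseteq\cL .
\]
Both cover the same points, so replacing the first by the second for
all $b_n$ sublines gives a line spread. Its $(q+1)b_n$ new lines are
totally isotropic and tangent to $\cQ^\varepsilon$. The $p_n$ retained
lines of $\mathcal S$ lie on $\cQ^\varepsilon$, so they too are
totally isotropic.
\end{proof}

\section{An invariant spread of
\texorpdfstring{$\cW(2n-1,q)$}{W(2n-1,q)}}\label{sec:construction}

\subsection{Even rank}

\begin{theorem}\label{thm:even}
If $n$ is even, then $\cW(2n-1,q)$ has a $K^*$-invariant line spread.
\end{theorem}

\begin{proof}
Take $V=K^{n/2}\times K^{n/2}$ with
$h\bigl((x,y),(z,w)\bigr)=\sum_i(x_iw_i^q+y_iz_i^q)$. The rule
\[
 \lambda*(x,y)=(\lambda x,\lambda^qy),\qquad \lambda\in K,
\]
defines a second $K$-space structure on $V$, which agrees with the
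first over $F$. Its one-dimensional subspaces form a line spread.
Ordinary scalar multiplication commutes with $*$, so it preserves this
spread. Finally, with $\gamma=\sum_ix_iy_i^q$, the expression
\[
 Q\bigl(\lambda*(x,y)\bigr)=\lambda^2\gamma+(\lambda^2\gamma)^q
\]
is additive in $\lambda$. Hence the lines of the spread are totally
isotropic.
\end{proof}

\subsection{Odd rank}

Let $n\ge3$ be odd, and put $E=\F_{q^n}$ and $V=\F_{q^{2n}}$. For
$x\in V$, write $\bar x=x^{q^n}$ and $N(x)=x\bar x\in E$. The group
$U=\{g\in V:N(g)=1\}$ is cyclic of order $q^n+1$. Let $\Tr$ be the
trace from $E$ to $F$, and let $E_0$ be its kernel. Since $n$ is odd,
$\bar\lambda=\lambda^q$ for $\lambda\in K$, and $\Tr$ is the identity
on $F$. In particular,
\[
 E=E_0\oplus F .
\]
Fix $\omega\in K$ with $\omega+\bar\omega=1$, and put
$\delta=N(\omega)\in F$. As $\omega\notin F$, the value
$N(r+\omega t)=r^2+rt+\delta t^2$ lies in $F^*$ for every nonzero
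$(r,t)\in F^2$.

\begin{lemma}\label{lem:norm}
Let $a,b\in E_0$ with $a\ne0$, and put $c=\sqrt{\Tr(ab)}\in F$. For
every $s\in F$ there are $u,v\in V$ such that
\begin{equation}\label{eq:norm}
 N(ru+tv)=\underbrace{ar^2+bt^2}_{\in E_0}
 +\underbrace{ct^2+sN(r+\omega t)}_{\in F}
 \qquad\text{for all } r,t\in F .
\end{equation}
\end{lemma}

\begin{proof}
The right-hand side is $Ar^2+srt+Ct^2$, where $A=a+s\ne0$ and
$C=b+c+\delta s$. We have
\[
 \Tr(AC)=c^2+cs+\delta s^2=N(c+\omega s),
\]
so $AC+N(c+\omega s)\in E_0$. The additive map $e\mapsto e^2+se$ sends
$E_0$ into itself. Its zeros $0$ and $s$ lie in $F$, so it permutes
$E_0$. Choose $e\in E_0$ with $e^2+se=AC+N(c+\omega s)$, and put
$w=e+c+\omega s$. Then
\[
 w+\bar w=s,\qquad N(w)=e^2+se+N(c+\omega s)=AC .
\]
For $u=\sqrt A\in E$ and $v=w/u$, we obtain $N(u)=A$,
$u\bar v+\bar uv=s$ and $N(v)=C$, which is \eqref{eq:norm}.
\end{proof}

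Fix a nonzero $\theta\in E_0$, and give $V$ the nondegenerate
Hermitian form $h(x,y)=\Tr_{V/K}(\theta x\bar y)$. Multiplication by
an element of $U$ is an isometry of $h$. As $n$ is odd, $\Tr_{V/K}$
restricts to $\Tr$ on $E$, so
\[
 Q(x)=\Tr\bigl(\theta N(x)\bigr).
\]
Since $\Tr(\theta)=0$, the $F$-component of $N(x)$ contributes nothing
to $Q(x)$.

\begin{theorem}\label{thm:odd}
If $n\ge3$ is odd, then $\cW(2n-1,q)$ has a line spread invariant
under both $U$ and $K^*$.
\end{theorem}

\begin{proof}
The $F$-space $E_0$ has even dimension, so it is isomorphic to
$K^{(n-1)/2}$ and has a line spread $\mathcal M$. Choose a basis $a,b$
of each $M\in\mathcal M$. For each $s\in F$, take $u,v$ as in
Lemma~\ref{lem:norm} and put $L_{M,s}=\langle u,v\rangle_F$. This is a
line, because the $E_0$-component in \eqref{eq:norm} is nonzero
whenever $(r,t)\ne(0,0)$. We claim that
\[
 \cL=\{gL_{M,s}:g\in U,\ M\in\mathcal M,\ s\in F\}
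 \ \cup\ \{Kx:N(x)\in F^*\}
\]
is the required spread.

Formula \eqref{eq:norm} gives a bijection from the quadruples
$(M,s,r,t)$ with $(r,t)\ne(0,0)$ onto $E\setminus F$. Indeed, the
$E_0$-component of an element of $E\setminus F$ is nonzero, so it lies
in a unique $M$ and equals $ar^2+bt^2$ for a unique pair $(r,t)$. The
$F$-component is then attained by a unique $s$, because
$N(r+\omega t)\ne0$.

Two nonzero vectors have the same norm exactly when their quotient is
in $U$. Consequently the lines $gL_{M,s}$ cover each vector with norm
outside $F$ exactly once, and they cover no other nonzero vector. The
vectors with norm in $F^*$ form a union of cosets of $K^*$, so they
are partitioned by the lines $Kx$ in $\cL$. Thus $\cL$ is a line
spread.

The form $Q$ vanishes on the lines $Kx$ with $N(x)\in F^*$. On
$gL_{M,s}$, formula \eqref{eq:norm} gives
\[
 Q\bigl(g(ru+tv)\bigr)=\Tr(\theta a)\,r^2+\Tr(\theta b)\,t^2,
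\]
which is additive in $(r,t)$. Hence every line of $\cL$ is totally
isotropic. By construction, $\cL$ is invariant under $U$ and $F^*$.
Finally, $K^*\subseteq F^*U$, since for $\lambda\in K^*$ we have
$\sqrt{N(\lambda)}\in F^*$ and $\lambda/\sqrt{N(\lambda)}\in U$.
\end{proof}

\subsection{The partition and the spread}

The two constructions give the results of \cite{BCMP}, together with
the cyclic symmetry for all odd $n$.

\begin{theorem}\label{thm:main}
For $q$ even and $n\ge2$, and for any nondegenerate Hermitian variety
$\cH$ of $\PG(n-1,q^2)$, the point set of $\PG(n-1,q^2)$ is a disjoint
union of $p_n$ points of $\cH$ and $b_n$ Baer sublines that have
exactly one point on $\cH$, where $p_n$ and $b_n$ are given by
\eqref{eq:numbers}. If $n$ is odd, the partition can be chosen
invariant under a cyclic group of projectivities of order
$(q^n+1)/(q+1)$ that stabilises $\cH$. For $n=3$ this order is
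$q^2-q+1$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:retraction}(i) to the spread of
Theorem~\ref{thm:even} or Theorem~\ref{thm:odd}. For odd $n$, the
cyclic group $U$ preserves $h$ and $\cL$, and the kernel of its action
on $\Pi$ is $U\cap K^*$, which has order $q+1$.
\end{proof}

Theorem~\ref{thm:retraction}(ii), applied to the same spreads, gives
the following.

\begin{corollary}\label{cor:main}
For $q$ even and $n\ge2$, a Desarguesian line spread of $\PG(2n-1,q)$
contains $b_n$ pairwise disjoint reguli whose simultaneous replacement
by their opposites yields a line spread of $\cW(2n-1,q)$. Of its
lines, $p_n$ lie on the quadric $\cQ^\varepsilon$ and $(q+1)b_n$ are
tangent to it.
\end{corollary}

\end{document}
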